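\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}

\title{A Hall Condition for Hypergraphs of Unbounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang proved that Hall's condition is necessary and sufficient for disjoint representatives of certain hypergraphs that are indexed by the edges of a tree and have hyperedges of size at most two. We show that the condition remains exact when the hyperedges are paths of any length and the union of the representatives must also be independent in a matroid that respects the tree. Three examples show that the new hypotheses cannot be dropped.

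We also prove that a chordal graph is Hamilton-connected if every set \(S\) that separates it into \(c\) components satisfies \(2|S|\ge 3c+\min\{c,\beta+2\}\), where \(\beta\) measures the branching of a clique tree. This contains the theorem of Chen and Tang on \(2\)-tough chordal graphs and is tight up to an additive constant. It does not lower the toughness bound \(2\) for the class of all chordal graphs.
\end{abstract}

\maketitle

\section{Introduction}

Hall's theorem decides exactly when a family of sets has distinct representatives. When the sets are replaced by hypergraphs and the representatives must be disjoint, the corresponding condition is in general only necessary, and the sufficient condition of Aharoni and Haxell~\cite{AH} asks for more. Huang~\cite{Huang} found a class in which nothing more is needed: the hypergraphs are indexed by the edges of a tree, and each hyperedge has one or two vertices. Huang also showed that no index graph with a cycle has this property. We therefore keep the tree. We remove the bound on the size of the hyperedges, and we strengthen disjointness to independence in a matroid.

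As in~\cite{Huang}, let \(T\) be a finite tree and \(U\) a finite set of \emph{resources}. Each \(x\in U\) has a \emph{support} \(Q_x\), which is a subtree of \(T\), and the \emph{bag} of a node \(t\) is \(P_t:=\{x\in U:t\in V(Q_x)\}\).

\begin{definition}\label{def:system}
Let \((I_e)_{e\in E(T)}\) be finite sets, disjoint from each other and from \(U\). For each edge \(e=tu\), with its ends in some order, let \(D_e\) be a digraph on \(P_t\cup P_u\cup I_e\). A \emph{\(P_t\)--\(P_u\) path} is a directed path that meets \(P_t\) exactly in its first vertex and \(P_u\) exactly in its last vertex; it may be a single vertex of \(P_t\cap P_u\). Let \(A_e\) be the hypergraph of vertex sets of the \(P_t\)--\(P_u\) paths in \(D_e\). We call \(\mathcal A=(A_e)_{e\in E(T)}\) a \emph{tree-structured path system}.

A matroid \(\M\) on \(\bar U:=U\cup\bigcup_eI_e\) is \emph{local} if it is the direct sum of the free matroid on \(\bigcup_eI_e\) and of matroids \(\M_t\), \(t\in V(T)\), where the ground set of \(\M_t\) is a subset of \(P_t\).
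\end{definition}

Let \(q:E(T)\to\Z_{\ge0}\). A \emph{\(q\)-SDR} consists of \(q_e\) hyperedges of \(A_e\) for each \(e\), all pairwise disjoint. It is \emph{independent} if their union is independent in \(\M\). For \(F\subseteq E(T)\), put \(q(F):=\sum_{e\in F}q_e\) and let \(A(F)\) be the union of the hypergraphs \(A_e\), \(e\in F\). Let \(\nu_\M(A(F))\) be the largest number of pairwise disjoint hyperedges of \(A(F)\) with independent union. Let \(\tau_\M(A(F))\) be the least rank of a \emph{cover}, that is, of a set meeting every hyperedge.

\begin{theorem}\label{thm:main}
For a tree-structured path system \(\mathcal A\), a local matroid \(\M\) and \(q:E(T)\to\Z_{\ge0}\), the following are equivalent.
\begin{itemize}
\item \(\mathcal A\) has an independent \(q\)-SDR.\hfill\textup{[SDR]}
\item \(\nu_\M(A(F))\ge q(F)\) for all \(F\subseteq E(T)\).\hfill\textup{[Hall]}
\item \(\tau_\M(A(F))\ge q(F)\) for all \(F\subseteq E(T)\).\hfill\textup{[Cover]}
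\end{itemize}
\end{theorem}

\begin{observation}\label{obs:special}
Huang's Hall theorem \cite[Theorem~1.1]{Huang} is the case in which every \(I_e\) is empty and \(\M\) is free. Menger's theorem, Rado's theorem and the matroid intersection theorem are also special cases.
\end{observation}

We do not obtain new proofs of those three classical theorems, since our argument uses Menger's theorem and matroid intersection.

Like Huang's proof, ours works inward from the leaves and summarizes each finished branch by a matroid. Transporting a matroid along paths goes back to Brualdi~\cite{Brualdi} and Mason~\cite{Mason}; see also Schrijver's linking systems~\cite{Linking}. The new step splits the matroid at a leaf into a restriction and a contraction, which can be handled separately. This replaces the defect covers of~\cite{Huang} by a single inequality.

The requirements of Definition~\ref{def:system} cannot simply be discarded.

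\begin{proposition}\label{prop:sharp}
Already for a tree with two edges, \textup{[Hall]} fails to imply \textup{[SDR]} if any one of the following is allowed:
\begin{enumerate}
\item[(i)] two of the sets \(I_e\) share a vertex;
\item[(ii)] the matroid has a component contained in two adjacent bags but not in one;
\item[(iii)] \(A_e\) contains only some of the \(P_t\)--\(P_u\) paths of \(D_e\) with at least two vertices.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:main} also gives a min--max formula, a polynomial time test, and a cut condition for disjoint paths between nested separators; see Section~\ref{sec:other}.

Our second result concerns the problem to which Huang applied the Hall theorem. A set \(S\subseteq V(G)\) is \emph{separating} if the number \(c(G-S)\) of components of \(G-S\) is at least two. The graph is \emph{\(t\)-tough} if \(|S|\ge t\,c(G-S)\) for all such \(S\)~\cite{Chvatal}. The toughness known to force a Hamilton cycle in a chordal graph has fallen from \(18\)~\cite{CJKL} to \(10\)~\cite{KK}, to \(5\)~\cite{Huang}, and recently, by work of Chen and Tang~\cite{CT}, to \(2\). The last three results give Hamilton-connectedness. No constant below \(7/4\) suffices~\cite{BBV}. For split graphs~\cite{KLM} and spider graphs~\cite{KKS} the exact threshold is \(3/2\).

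We show that whatever is needed beyond \(3/2\) can be charged to the branch nodes of a clique tree. A \emph{clique tree} of a connected chordal graph is a tree on its maximal cliques in which the cliques containing any given vertex form a subtree; one always exists~\cite{Gavril}. Let \(\beta(T)\) be the sum, over the nodes of degree at least three, of \(1\) for each node of odd degree and \(2\) for each node of even degree. A tree with \(\ell\ge2\) leaves has \(\beta(T)\le\ell-2\).

\begin{theorem}\label{thm:chordal}
Let \(G\) be a connected chordal graph on at least three vertices with a clique tree \(T\). Let \(H\) be a linear forest on \(V(G)\) with \(k\) edges, which need not be edges of \(G\). Suppose that every separating set \(S\) satisfies
\[
2|S|\ \ge\ 3c+\min\{c-2,\beta(T)\}+2k,\qquad\text{where } c=c(G-S).
\]
Then \(G\cup H\) has a Hamilton cycle containing \(H\).
\end{theorem}

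For \(k=1\) the conclusion says that \(G\) is Hamilton-connected. The hypothesis then reads \(|S|\ge2c\) if \(c\le\beta(T)+2\), and it is weaker for every larger \(c\). So Theorem~\ref{thm:chordal} strengthens the theorem of Chen and Tang. It becomes false if the right side is lowered by \(6\) (Proposition~\ref{prop:tight}).

\begin{corollary}\label{cor:tough}
A connected chordal graph on at least three vertices with a clique tree \(T\) is Hamiltonian in each of the following cases:
\begin{enumerate}
\item[(i)] it is \(\bigl(2-\frac1{\beta(T)+2}\bigr)\)-tough;
\item[(ii)] it is \(\frac74\)-tough and \(T\) has no node of degree three or four.
\end{enumerate}
\end{corollary}

The threshold for the class of all chordal graphs remains between \(7/4\) and \(2\); we do not narrow this interval.

\section{A Hall-type Theorem for Independent \(q\)-SDRs}

\subsection{Preliminaries}
For a matroid \(N\) on \(P\) and an arbitrary set \(X\), put
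\[
\delta_N(X):=r_N(P)-r_N(P\setminus X).
\]
This is the least number of elements of \(X\) in a basis of \(N\), and it is monotone in \(X\). We use three standard facts; see~\cite{Schrijver}.

First, the rank formula for the dual matroid gives
\begin{equation}\label{eq:dual}
\delta_N(X)=|X|-r_{N^*}(X)\qquad\text{for }X\subseteq P.
\end{equation}

Second, let \(N_1,\dots,N_m\) be matroids on \(P\) with \(\sum_i\delta_{N_i}(X)\le|X|\) for all \(X\subseteq P\). By the matroid union theorem~\cite{EF}, the bases of \(N=N_1\vee\dots\vee N_m\) are the disjoint unions of bases of the \(N_i\), and
\begin{equation}\label{eq:union}
\delta_N(X)=\max_{X\cap P\subseteq X'\subseteq P}\Bigl(\sum_i\delta_{N_i}(X')-|X'\setminus X|\Bigr).
\end{equation}

Third, let \(L\) and \(R\) be disjoint vertex sets of a digraph in which no arc enters \(L\) and no arc leaves \(R\). Let \(J\) be a matroid on \(R\). The subsets of \(L\) that are linked by disjoint paths onto an independent set of \(J\) are the independent sets of a matroid \(\Gamma\)~\cite{Brualdi,Mason}. For \(Y\subseteq L\),
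\begin{equation}\label{eq:link}
r_\Gamma(Y)=\min\bigl\{r_J(R')+|Z| : R'\subseteq R,\ Z\text{ meets every path from }Y\text{ to }R\setminus R'\bigr\}.
\end{equation}
Formula \eqref{eq:link} is the matroid intersection theorem~\cite{Edmonds} for \(J\) and the gammoid that \(Y\) induces on \(R\), whose rank is given by Menger's theorem.

\begin{proof}[Proof of Observation~\ref{obs:special}]
In~\cite{Huang}, \(A_e\) consists of all singletons from \(P_t\cap P_u\) and of some pairs \(\{x,y\}\) with \(x\in P_t\) and \(y\in P_u\). A pair that meets \(P_t\cap P_u\) can always be replaced by a singleton inside it, so such pairs may be deleted. Take the remaining pairs as the arcs of \(D_e\).

For Menger's theorem, let \(T\) be one edge and \(\M\) free. For Rado's theorem, let \(T\) be a star whose central bag is \(U\) and whose leaf bags are the given sets, and use no arcs. For the intersection of \(M_1\) and \(M_2\), let \(T\) be one edge whose bags are disjoint copies of the ground set. Join corresponding elements by arcs and take \(\M=M_1\oplus M_2\).
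\end{proof}

\subsection{Recursive Setup and Proof of Theorem~\ref{thm:main}}
To make the induction close, we let the nodes of \(T\) demand resources as well.

\begin{theorem}\label{thm:nodes}
Let \(\mathcal A\) be a tree-structured path system and \(q:E(T)\to\Z_{\ge0}\). For each node \(t\), let \(\mathcal N_t\) be a finite family of matroids on \(P_t\), and let \(\mathcal N\) be the disjoint union of these families. One can choose a \(q\)-SDR and a basis of every \(N\in\mathcal N\), with all chosen hyperedges and bases pairwise disjoint, if and only if
\begin{equation}\label{eq:cut}
|X|\ge q(F)+\sum_{N\in\mathcal N}\delta_N(X)
\end{equation}
whenever \(F\subseteq E(T)\) and \(X\subseteq\bar U\) covers \(A(F)\).
\end{theorem}

\begin{proof}
The condition is necessary, because \(X\) meets each of the \(q(F)\) hyperedges chosen for \(F\) and contains at least \(\delta_N(X)\) elements of each basis of \(N\). We prove sufficiency by induction on \(|V(T)|\).

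\subsubsection*{One matroid at a leaf}
Let \(u\) be a leaf, or the only node, of \(T\). By \eqref{eq:cut} with \(F=\emptyset\), the matroids in \(\mathcal N_u\) have disjoint bases. This settles the case of one node.

Otherwise, replace \(\mathcal N_u\) by its union \(N_u\), which has rank zero if the family is empty. Condition \eqref{eq:cut} survives: given \(F\) and \(X\), choose \(X'\) attaining the maximum in \eqref{eq:union} and apply the old condition to \(X\cup X'\). A solution for \(N_u\) yields one for \(\mathcal N_u\).

\subsubsection*{Transfer to the neighbor}
Let \(e=tu\) be the edge at \(u\). Reversing all arcs of \(D_e\) if necessary, assume that its paths run from \(P_t\) to \(P_u\). Put
\[
S:=P_t\cap P_u,\qquad L:=P_t\setminus S,\qquad R:=P_u\setminus S.
\]
The elements of \(R\) lie in no other bag. The hyperedges of \(A_e\) are the singletons from \(S\) and the paths from \(L\) to \(R\) with all inner vertices in \(I_e\). Delete from \(D_e\) the set \(S\), the arcs entering \(L\) and the arcs leaving \(R\).

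Split \(N_u\) into the restriction \(N^0:=N_u|R\) and the contraction \(N^1:=N_u/R\). We view \(N^1\) as a matroid on \(P_t\) in which the elements of \(L\) are loops. Let \(J:=(N^0)^*\), and let \(\Gamma\) be the matroid on \(L\) given by \eqref{eq:link}. Let \(\Lambda\) be the direct sum of \(\Gamma\) and the free matroid on \(S\).

We claim that for every \(X\subseteq\bar U\setminus(R\cup I_e)\) there is a set \(Y\) such that \(X\cup Y\) covers \(A_e\) and
\begin{equation}\label{eq:key}
\delta_{N_u}(X\cup Y)-|Y\setminus X|\ \ge\ r_{N^1}(P_t)-r_\Lambda(P_t\setminus X).
\end{equation}
Choose \(R'\) and \(Z\) attaining \eqref{eq:link} for \(L\setminus X\), and put \(Y:=(S\setminus X)\cup R'\cup Z\). Then \(X\cup Y\) covers \(A_e\). By \eqref{eq:dual},
\[
\delta_{N_u}(X\cup Y)\ge\delta_{N_u}(S\cup R')=r_{N^1}(P_t)+\delta_{N^0}(R')=r_{N^1}(P_t)+|R'|-r_J(R').
\]
Moreover, \(|Y\setminus X|\le|S\setminus X|+|R'|+|Z|\) and \(r_\Lambda(P_t\setminus X)=|S\setminus X|+r_J(R')+|Z|\). Together these give \eqref{eq:key}.

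Take \(X=\emptyset\) in \eqref{eq:key} and apply \eqref{eq:cut} to \(F=\{e\}\) and \(Y\). We obtain \(r_\Lambda(P_t)\ge q_e\). Let \(N^2\) be the truncation of \(\Lambda\) to rank \(q_e\), so that
\[
\delta_{N^2}(X)=\max\{0,\ q_e-r_\Lambda(P_t\setminus X)\}.
\]
Form a smaller instance by deleting \(u\), \(R\), \(I_e\) and \(N_u\), and by adding \(N^1\) and \(N^2\) to \(\mathcal N_t\).

\subsubsection*{The smaller instance satisfies the condition}
Let \(F\subseteq E(T-u)\), and let \(X\subseteq\bar U\setminus(R\cup I_e)\) cover \(A(F)\). Write \(\Delta(X)\) for the sum of \(\delta_N(X)\) over \(N\in\mathcal N\setminus\{N_u\}\).

Since \(X\cap R=\emptyset\), we have \(\delta_{N^1}(X)=\delta_{N_u}(X)\). So if \(\delta_{N^2}(X)=0\), the required inequality is \eqref{eq:cut} itself. Otherwise, take \(Y\) as in \eqref{eq:key} and apply \eqref{eq:cut} to \(F\cup\{e\}\) and \(X\cup Y\):
\begin{align*}
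|X|&\ge q(F)+q_e+\Delta(X\cup Y)+\delta_{N_u}(X\cup Y)-|Y\setminus X|\\
&\ge q(F)+\Delta(X)+r_{N^1}(P_t)+q_e-r_\Lambda(P_t\setminus X)\\
&\ge q(F)+\Delta(X)+\delta_{N^1}(X)+\delta_{N^2}(X).
\end{align*}

\subsubsection*{Lifting a solution}
By induction, the smaller instance has a solution. Let \(B^1\) and \(B^2\) be its bases of \(N^1\) and \(N^2\). Disjoint paths in \(D_e\) link \(B^2\cap L\) onto a \(J\)-independent set \(R''\). These paths and the singletons from \(B^2\cap S\) are \(q_e\) disjoint hyperedges of \(A_e\).

As \(J=(N^0)^*\), some basis \(B^0\) of \(N^0\) avoids \(R''\). Then \(B^0\cup B^1\) is a basis of \(N_u\). Every newly used element lies in \(R\cup I_e\), so all chosen sets remain pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly [SDR] implies [Hall]. Given disjoint hyperedges with independent union, any cover contains one element from each, and these elements are independent. Hence \(\nu_\M\le\tau_\M\), and [Hall] implies [Cover].

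Assume [Cover]. Let \(\mathcal N_t\) consist of \(\M_t^*\), extended by loops to \(P_t\). By \eqref{eq:dual}, \(\sum_{N\in\mathcal N}\delta_N(X)=|X|-r_\M(X)\), so \eqref{eq:cut} holds. Theorem~\ref{thm:nodes} gives a \(q\)-SDR that avoids a basis of every \(\M_t^*\). Its union is therefore independent in \(\M\).
\end{proof}

\subsection{Sharpness of the Hypotheses}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let \(T\) be a path with edges \(e,f\) and consecutive bags \(\{a_1,a_2\}\), \(\{b_1,b_2,b_3\}\), \(\{c_1,c_2\}\). Let \(w\) be one more vertex. Unless stated otherwise, the matroid is free and \(q_e=q_f=1\).

For (i), take \(A_e=\{a_1b_1,\,a_2wb_2\}\) and \(A_f=\{b_1wc_1\}\). For (ii), take \(A_e=\{a_1b_1,\,a_2b_2\}\) and \(A_f=\{b_1c_1\}\), and let \(\{b_2,c_1\}\) be the only circuit of the matroid. In both cases the two hyperedges of \(A_e\) verify [Hall] for \(F=\{e,f\}\), but neither can be used together with the hyperedge of \(A_f\).

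For (iii), take \(A_e=\{a_1b_1,\,a_2b_2\}\), \(A_f=\{b_1wc_1,\,b_2c_2,\,b_3wc_2\}\) and \(q_f=2\). The hyperedges \(a_1b_1\), \(a_2b_2\), \(b_3wc_2\) verify [Hall] for \(F=\{e,f\}\). The only two disjoint hyperedges of \(A_f\) use both \(b_1\) and \(b_2\), so there is no \(q\)-SDR.

In all three examples, [Hall] for a single edge is immediate.
\end{proof}

\section{Hamilton-connectedness of Chordal Graphs}

This section does not use Theorem~\ref{thm:main}, but it follows the same plan: we work from the leaves and keep one supermodular function for each branch. Creating demand at individual vertices, and certifying it by separators, is the idea of Chen and Tang~\cite[Lemma~3.1]{CT}. They allocate whole vertices, two to each component. We allocate half vertices, three to each component, which is the count that is tight for split graphs~\cite{KLM}. In return we pay a surcharge at branch nodes.

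Fix \(G\), \(T\) and \(H\) as in Theorem~\ref{thm:chordal}, without yet assuming the inequality, and write \(V:=V(G)\).

\subsection{Flexible Sets and Hamilton Cycles}
Give each vertex \(x\) exactly \(\kappa(x):=2-\deg_H(x)\) \emph{slots}. For \(X\subseteq V\), let \(\Sigma(X)\) be the set of slots of its vertices, and put \(\kappa(X):=|\Sigma(X)|\). A \emph{link} is a pair of slots whose vertices are equal or adjacent in \(G\). A \emph{pairing} of a set is a partition into pairs.

\begin{definition}
A nonempty set \(\Omega\) of slots of even size is \emph{flexible} if, for every pairing \(p\) of \(\Omega\), there is a pairing \(\mu\) of \(\Omega\) into links such that the multigraph \(p\cup\mu\) is a single cycle.
\end{definition}

Any nonempty even set of slots on a clique is flexible.

\begin{lemma}\label{lem:cycle}
If \(\Sigma(V)\) is flexible, then \(G\cup H\) has a Hamilton cycle containing \(H\).
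\end{lemma}

\begin{proof}
Each component of \(H\) is a path, possibly a single vertex, and it has exactly two slots. Let \(p\) pair them. The links of \(\mu\) join these paths into one closed walk that visits each vertex once. Since \(|V|\ge3\), this walk is a cycle.
\end{proof}

A \emph{demand} is a monotone supermodular function \(\delta:2^V\to\Z_{\ge0}\) with \(\delta(\emptyset)=0\). A set \(A\) of slots \emph{meets} \(\delta\) if \(|A\cap\Sigma(X)|\ge\delta(X)\) for all \(X\). It is a \emph{basis} of \(\delta\) if also \(|A|=\delta(V)\). Apply the integral polymatroid sum theorem \cite{Edmonds}, \cite[Chapters~44 and~46]{Schrijver} to the functions \(\delta_i(V)-\delta_i(V\setminus X)\). It gives the following fact.
\begin{itemize}
\item[(P)] A set meeting \(\delta_1+\dots+\delta_m\) contains pairwise disjoint bases of the demands \(\delta_1,\dots,\delta_m\).
\end{itemize}
We write \([L\subseteq X]\) for \(1\) if \(L\subseteq X\) and for \(0\) otherwise. When \(L\ne\emptyset\), this function of \(X\) is a demand whose bases are the single slots of \(\Sigma(L)\).

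\begin{definition}\label{def:piece}
A \emph{piece} is a triple \((D,L,\delta)\), where \(D,L\subseteq V\) are disjoint, \(L\neq\emptyset\), and \(\delta\) is a demand such that
\begin{enumerate}
\item[(a)] \(\delta(X)=\delta(X\cap L)\) for all \(X\), and \(\delta(V-x)<\delta(V)\) for all \(x\in L\);
\item[(b)] \(\delta(V)\equiv\kappa(D)\pmod 2\);
\item[(c)] \(\Sigma(D)\cup B\) is flexible for every basis \(B\) of \(\delta\).
\end{enumerate}
Its \emph{full demand} is \(\delta^+(X):=\delta(X)+[L\subseteq X]\).
\end{definition}

By (a), every basis lies in \(\Sigma(L)\). The extra slot in \(\delta^+\) will be used to avoid closing a cycle too early.

\begin{lemma}\label{lem:exchange}
Let \((D,L,\delta)\) be a piece, \(B\) a basis of \(\delta\), and \(s\in\Sigma(L)\setminus B\). Then \(B+s-s'\) is a basis for some \(s'\in B\).
\end{lemma}

\begin{proof}
Let \(x\) be the vertex of \(s\). If \(B\) contains a slot of \(x\), take it as \(s'\).

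Otherwise, call \(X\) tight if \(|B\cap\Sigma(X)|=\delta(X)\). By supermodularity, the union \(X_0\) of all tight sets avoiding \(x\) is tight. Since \(\delta(X_0)\le\delta(V-x)<|B|\), there is a slot \(s'\in B\setminus\Sigma(X_0)\). Every tight set containing the vertex of \(s'\) contains \(x\). Hence \(B+s-s'\) meets \(\delta\).
\end{proof}

\begin{lemma}\label{lem:glue}
Let \((D_i,L_i,\delta_i)\), \(1\le i\le m\), be pieces with pairwise disjoint \(D_i\). Let \(Q\) be a clique that contains every \(L_i\) and avoids every \(D_i\), and let \(A\subseteq\Sigma(Q)\) meet \(\sum_i\delta_i^+\). If \(\Omega:=A\cup\bigcup_i\Sigma(D_i)\) is nonempty and has even size, then it is flexible.
\end{lemma}

\begin{proof}
We use induction on \(m\). For \(m=0\), all slots lie on a clique. Let \(m\ge1\) and fix a pairing \(p\) of \(\Omega\). By (P), \(A\) contains disjoint sets \(B\), \(\{s\}\) and \(A'\), where \(B\) is a basis of \(\delta_m\), \(s\in\Sigma(L_m)\), and \(A'\) meets \(\sum_{i<m}\delta_i^+\). Put \(\Omega_0:=\Sigma(D_m)\cup B\).

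We may assume that \(p\) pairs some slot of \(\Omega_0\) with a slot outside \(\Omega_0\). If it does not, replace \(B\) by the basis \(B+s-s'\) from Lemma~\ref{lem:exchange}. The new \(\Omega_0\) contains the partner of \(s'\) but not \(s'\), and it still avoids \(A'\).

By (b), the number of slots of \(\Omega_0\) with a partner outside is even. Pair these slots among themselves and keep \(p\) on the rest of \(\Omega_0\). By (c), some pairing \(\mu_0\) of \(\Omega_0\) into links forms a single cycle with this pairing. The cycle uses at least one of the new pairs, so \(p\cup\mu_0\) contains no cycle.

Thus \(p\cup\mu_0\) is a union of paths whose ends are exactly the slots of \(\Omega\setminus\Omega_0\). Let \(p'\) pair the two ends of each path. The set \(\Omega\setminus\Omega_0\) is nonempty and even, and \(A\setminus B\supseteq A'\). By induction, there is a pairing \(\mu'\) into links for which \(p'\cup\mu'\) is a single cycle. Then \(p\cup\mu_0\cup\mu'\) is a single cycle.
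\end{proof}

\subsection{The Pieces Built from a Chordal Graph}
Root \(T\) at a maximal clique \(K\). We turn \(T\) into a rooted forest on \(V\setminus K\).

For each node \(C\ne K\) with parent \(C'\), arrange the nonempty set \(C\setminus C'\) as a path, from a top vertex to a bottom vertex. If \(C'\ne K\), make the top vertex a child of the bottom vertex of the path of \(C'\). For \(z\in C\setminus C'\), let \(D_z\) consist of \(z\) and its descendants, and put \(N^+(z):=C\setminus D_z\). The subtree property of \(T\) gives the following:
\begin{itemize}
\item \(N^+(z)+z\) is a clique;
\item every vertex outside \(D_z\) with a neighbor in \(D_z\) lies in \(N^+(z)\);
\item \(N^+(y)\subseteq N^+(z)+z\) for each child \(y\) of \(z\);
\item \(N^+(y)\) is a proper subset of \(K\) for each root \(y\) of the forest.
\end{itemize}

If \(z\) has \(m\) children, its \emph{surcharge} is
\[
\pi(z):=\begin{cases}0,&m\le1,\\ 1,&m\ge2\text{ is even},\\ 2,&m\ge3\text{ is odd}.\end{cases}
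\]
Then \(\sum_z\pi(z)\le\beta(T)\). For \(W\subseteq V\setminus K\), let \(\pi(W)\) be the sum of \(\pi(z)\) over those \(z\) such that \(W\) meets \(D_y\) for every child \(y\) of \(z\). Put \(N^+(W):=\bigcup_{w\in W}N^+(w)\), and call \(W\) \emph{scattered} if \(W\cap N^+(W)=\emptyset\).

\begin{proposition}\label{prop:criterion}
If \(\kappa(N^+(W))\ge3|W|+\pi(W)\) for every scattered set \(W\), then \(\Sigma(V)\) is flexible.
\end{proposition}

\begin{proof}
For \(W\subseteq D_z\), put
\[
\varphi_z(W):=3|W|+\pi(W)-\kappa\bigl(N^+(W)\cap D_z\bigr).
\]
Working upward from the leaves, we construct pieces \((D_z,L_z,\delta_z)\) with \(L_z\subseteq N^+(z)\) and the following property.
\begin{itemize}
\item[(W)] Every \(X\subseteq V\setminus D_z\) has a \emph{witness}: a scattered set \(W\subseteq D_z\) with \(N^+(W)\subseteq D_z\cup X\) and \(\delta_z^+(X)\le\varphi_z(W)\), which is nonempty if \(L_z\subseteq X\).
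\end{itemize}

\subsubsection*{Construction}
Let \((D_i,L_i,\delta_i)\), \(1\le i\le m\), be the pieces of the children of \(z\), where \(m=0\) is allowed. Put
\[
\sigma:=\sum_i\delta_i^+,\qquad \rho:=\sigma(V)-\sigma(V-z).
\]
For a demand \(\delta\), define
\[
(\delta/z)(X):=\max\{\delta(X-z),\ \delta(X+z)-\kappa(z)\}.
\]
This function is nonnegative and monotone. It is supermodular, being the maximum over one coordinate of a supermodular function. If \(A\) avoids \(\Sigma(z)\) and meets \(\delta/z\), then \(A\cup\Sigma(z)\) meets \(\delta\). We distinguish three cases.

\begin{itemize}
\item[(A)] \emph{Either \(\rho\le\kappa(z)\), or \(m=1\) and \(\rho=\kappa(z)+1\).} Put \(L_z:=N^+(z)\) and
\[
\delta_z(X):=(\sigma/z)(X)+\varepsilon[L_z\subseteq X],
\]
where \(\varepsilon\in\{1,2\}\) is chosen so that \(\delta_z(V)\equiv\kappa(D_z)\pmod2\).

\item[(B)] \emph{\(m=1\) and \(\rho\ge\kappa(z)+2\).} Put \(L_z:=L_1-z\) and \(\delta_z:=\delta_1/z\).

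\item[(C)] \emph{\(m\ge2\) and \(\rho\ge\kappa(z)+1\).} Put \(L_z:=\bigl(\bigcup_iL_i\bigr)-z\) and
\[
\delta_z(X):=(\sigma/z)(X)+(\pi(z)-1)[L_z\subseteq X].
\]
\end{itemize}
In every case \(\delta_z\) is monotone and supermodular, and it depends only on \(X\cap L_z\). Also \(\delta_z(X)\le(\sigma/z)(X)\) whenever \(L_z\not\subseteq X\).

\subsubsection*{Conditions \textup{(a)} and \textup{(b)}}
In case (A), both follow from the choice of \(\varepsilon\). We also need the bound
\begin{equation}\label{eq:A}
\delta_z(V)+1\le\sigma(V-z)+3\qquad\text{in case (A)}.
\end{equation}
If \(\rho\le\kappa(z)\), then \((\sigma/z)(V)=\sigma(V-z)\), and \eqref{eq:A} follows. Otherwise \(m=1\) and
\[
(\sigma/z)(V)=\sigma(V-z)+1=\delta_1(V)+1-\kappa(z).
\]
Condition (b) for the child now forces \(\varepsilon=1\), and \eqref{eq:A} follows again.

In case (B), \(\delta_1(V-z)\le\sigma(V-z)\le\delta_1(V)-\kappa(z)-1\). Hence
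\begin{equation}\label{eq:B}
\delta_z(V)=\delta_1(V)-\kappa(z)\qquad\text{in case (B)},
\end{equation}
which gives (b). For \(x\in L_z\), both terms defining \((\delta_1/z)(V-x)\) are smaller than this value, which gives (a).

In case (C), \(\sigma(V-z)\le\sigma(V)-\kappa(z)-1\), and \(\sigma(V-x)<\sigma(V)\) for \(x\in L_z\). This gives (a) in the same way. It also shows that
\begin{equation}\label{eq:C}
\delta_z(V)+1=\sigma(V)-\kappa(z)+\pi(z)\qquad\text{in case (C)}.
\end{equation}
Condition (b) follows because \(\sigma(V)=\sum_i\delta_i(V)+m\) and \(m+\pi(z)\) is odd.

\subsubsection*{Witnesses}
For \(Y\subseteq V\setminus\bigcup_iD_i\), let \(W_Y\) be the union of witnesses of \(Y\) for the \(m\) children. This set is scattered, and \(N^+(W_Y)\subseteq\bigcup_iD_i\cup Y\). Fix \(X\subseteq V\setminus D_z\). Adding the inequalities for the children gives
\begin{equation}\label{eq:W}
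\sigma(X)\le\varphi_z(W_X),\qquad \sigma(X+z)-\kappa(z)\le\varphi_z(W_{X+z}).
\end{equation}
If \(L_z\not\subseteq X\), then \(\delta_z^+(X)\le(\sigma/z)(X)\), so one of \(W_X\) and \(W_{X+z}\) is a witness. Suppose now that \(L_z\subseteq X\), so that \(\delta_z^+(X)=\delta_z(V)+1\).

In case (A), \(X\supseteq N^+(z)\), so \(\sigma(X)=\sigma(V-z)\). Since \(z\notin N^+(W_X)\), the set \(W_X+z\) is scattered. It satisfies \(\varphi_z(W_X+z)\ge\varphi_z(W_X)+3\), so it is a witness by \eqref{eq:A}.

In cases (B) and (C), \(X+z\) contains every \(L_i\). Hence \(\sigma(X+z)=\sigma(V)\), and \(W_{X+z}\) meets every \(D_i\). In particular, \(\pi(W_{X+z})\) includes the term \(\pi(z)\), which may therefore be added to the left side of the second inequality in \eqref{eq:W}. By \eqref{eq:B} or \eqref{eq:C}, the set \(W_{X+z}\) is a witness. This proves (W).

A witness \(W\) of \(X=\emptyset\) has \(N^+(W)\subseteq D_z\), so \(\varphi_z(W)\le0\) by hypothesis. Hence \(\delta_z(\emptyset)=0\) and \(L_z\neq\emptyset\), and \(\delta_z\) is a demand.

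\subsubsection*{Condition \textup{(c)}}
Let \(B\) be a basis of \(\delta_z\). In case (B), \(B\cup\Sigma(z)\) is a basis of \(\delta_1\) by \eqref{eq:B}, so (c) is inherited from the child. In cases (A) and (C), \(B\cup\Sigma(z)\) meets \(\sigma\) and lies on the clique \(N^+(z)+z\). The set \(\Sigma(D_z)\cup B\) is nonempty by (a) and even by (b). It is therefore flexible by Lemma~\ref{lem:glue}.

\subsubsection*{Completion at the root}
Let \(\sigma\) now be the sum of the full demands at the roots of the forest. It depends only on \(X\cap K\). For \(X\subseteq K\), let \(W\) be the union of the witnesses of \(X\) at these roots. Then
\[
\sigma(X)\le3|W|+\pi(W)-\kappa\bigl(N^+(W)\setminus K\bigr)\le\kappa\bigl(N^+(W)\cap K\bigr)\le\kappa(X).
\]
So \(\Sigma(K)\) meets \(\sigma\). The set \(\Sigma(V)\) is nonempty and even because \(H\) is a linear forest. Lemma~\ref{lem:glue} shows that it is flexible.
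\end{proof}

\subsection{Separator Construction}

\begin{lemma}\label{lem:separator}
Let \(W\neq\emptyset\) be scattered, and put \(S:=N^+(W)\) and \(c:=c(G-S)\). Then \(c\ge\max\{2,|W|\}\) and \(\pi(W)\le\min\{c-2,\beta(T)\}\). If \(T\) has no node of degree three or four, then also \(\pi(W)\le|W|/2\).
\end{lemma}

\begin{proof}
For \(w\in W\), the component of \(G-S\) containing \(w\) lies inside \(D_w\). Of any two vertices of \(W\), one is not a descendant of the other, so these components are distinct. None of them meets \(K\). Hence \(c\ge|W|\), and \(c\ge|W|+1\) if \(K\not\subseteq S\).

Consider the subforest formed by the vertices \(z\) with \(D_z\cap W\ne\emptyset\), and let \(j\) be its number of components. It has at most \(|W|\) leaves. So the sum of \(m-1\) over its non-leaves, where \(m\) counts children in the subforest, is at most \(|W|-j\). Each vertex that contributes to \(\pi(W)\) keeps all its \(m\) children and has surcharge at most \(m-1\). Thus \(\pi(W)\le|W|-j\).

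If \(j\ge2\), then \(c\ge2\) and \(\pi(W)\le c-2\). If \(j=1\), then \(S\cap K\subseteq N^+(y)\subsetneq K\) for a root \(y\). Hence \(c\ge|W|+1\), and the same two inequalities hold. The bound \(\pi(W)\le\beta(T)\) is immediate.

Finally, if no node has degree three or four, then every vertex with a positive surcharge has \(m\ge4\), and its surcharge is at most \((m-1)/2\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chordal} and Further Discussion}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
Let \(W\ne\emptyset\) be scattered. By Lemma~\ref{lem:separator}, \(S=N^+(W)\) is separating, and
\[
\kappa(S)\ge2|S|-2k\ge3c+\min\{c-2,\beta(T)\}\ge3|W|+\pi(W).
\]
Apply Proposition~\ref{prop:criterion} and Lemma~\ref{lem:cycle}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tough}]
Take \(k=0\) and write \(\beta=\beta(T)\). In case (i),
\[
2|S|\ge3c+\frac{c\beta}{\beta+2}\ge3c+\min\{c-2,\beta\},
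\]
so Theorem~\ref{thm:chordal} applies. In case (ii), Lemma~\ref{lem:separator} gives \(2|S|\ge\frac72c\ge3|W|+\pi(W)\) for \(S=N^+(W)\), so Proposition~\ref{prop:criterion} and Lemma~\ref{lem:cycle} apply.
\end{proof}

The coefficient \(3\) in Theorem~\ref{thm:chordal} cannot be reduced. Chv\'atal's non-Hamiltonian split graphs~\cite{Chvatal} have toughness tending to \(3/2\), and they have a star as a clique tree. The graphs of Bauer, Broersma and Veldman~\cite{BBV} show that the term \(\beta(T)\) is needed as well.

\begin{proposition}\label{prop:tight}
There are non-Hamiltonian chordal graphs with a clique tree \(T\), and with \(\beta(T)\) arbitrarily large, in which every separating set satisfies \(2|S|\ge3c(G-S)+\beta(T)-6\).
\end{proposition}

\begin{proof}
Let \(l\ge1\) and \(m=2l+1\). For \(1\le i\le m\), take a path \(x_ia_ia_i'y_i\), a vertex \(b_i\) adjacent to all four of its vertices, and a vertex \(z_i\) adjacent to \(a_i\) and \(a_i'\). Make all the \(b_i\) and \(z_i\) a clique, and add \(l\) universal vertices. This graph has a clique tree with one node of degree \(m\), \(m\) nodes of degree three and \(2m\) leaves. Hence \(\beta(T)=m+1\).

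A Hamilton cycle has at most \(2l<m\) edges at universal vertices, so for some \(i\) none of them meets \(\{x_i,a_i,a_i',y_i\}\). The cycle then contains the path \(a_ix_ib_iy_ia_i'\). It must continue either by the edge \(a_ia_i'\) or through \(z_i\), and in both cases it closes too early. So the graph is not Hamiltonian.

A separating set \(S\) contains all universal vertices. At most one component of \(G-S\) contains a vertex \(b_i\) or \(z_i\), and every other component lies in one of the \(m\) paths. Each path contains at most two such components. One of them requires two of the six vertices with index \(i\) to lie in \(S\), and two of them require three. Hence
\[
2|S|\ge2l+3(c(G-S)-1)\ge3c(G-S)+\beta(T)-6.\qedhere
\]
\end{proof}

By Corollary~\ref{cor:tough}(ii), a non-Hamiltonian \(\frac74\)-tough chordal graph on at least three vertices would need a node of degree three or four in each of its clique trees. We do not know whether such a graph exists.

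\section{Other Consequences of the Hall Theorem}\label{sec:other}

\subsection{The min--max formula}
A \emph{partial} \(q\)-SDR is a \(q'\)-SDR for some \(q'\le q\). Its \emph{size} is \(q'(E(T))\).

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, the largest size of an independent partial \(q\)-SDR equals
\[
\min_{F\subseteq E(T)}\bigl(q(E(T)\setminus F)+\nu_\M(A(F))\bigr)=\min_{F\subseteq E(T)}\bigl(q(E(T)\setminus F)+\tau_\M(A(F))\bigr).
\]
\end{corollary}

\begin{proof}
The size is at most the first minimum, which is at most the second. For the converse, we use the padding argument of~\cite{Huang}. Put \(d:=\max_F\bigl(q(F)-\tau_\M(A(F))\bigr)\). Add \(d\) resources with support \(T\), each a coloop of the matroid. For \(F\neq\emptyset\), every cover must contain all of them, so [Cover] now holds. Take an independent \(q\)-SDR of the enlarged system and discard the at most \(d\) hyperedges that use new resources.
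\end{proof}

\subsection{Existence of a Polynomial Time Algorithm}
The hypergraphs \(A_e\) may have exponentially many hyperedges. Huang's polyhedral argument nevertheless adapts to them.

\begin{corollary}
Given the bags, the digraphs \(D_e\) and \(q\), one can decide in polynomial time whether a \(q\)-SDR exists.
\end{corollary}

\begin{proof}
Let \(\mathcal P\) be the convex hull of the vectors \(p\) for which a \(p\)-SDR exists. Every point of \(\mathcal P\) satisfies the inequalities [Hall] for the free matroid. By Theorem~\ref{thm:main}, a \(q\)-SDR therefore exists if and only if \(q\in\mathcal P\). By the equivalence of optimization and separation~\cite[Theorem~6.4.9]{GLS}, it suffices to maximize a given rational linear function \(w\) over \(\mathcal P\) in polynomial time.

We build a weighted graph. Keep the resources as vertices, and replace each \(i\in I_e\) by an edge \(i^-i^+\) of weight zero. For a resource \(x\), write \(x^-=x^+=x\). For each \(e=tu\), add the following edges.
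\begin{itemize}
\item Attach a pendant edge of weight \(w_e\) to each resource in \(P_t\cap P_u\).
\item For each arc \(xy\) of \(D_e\) from \((P_t\setminus P_u)\cup I_e\) to \(I_e\cup(P_u\setminus P_t)\), add the edge \(x^+y^-\). Give it weight \(w_e\) if \(x\) is a resource, and weight zero otherwise.
\end{itemize}
The matchings that cover all vertices \(i^\pm\) encode exactly the \(p\)-SDRs, together with disjoint cycles inside the sets \(I_e\). Such a matching has weight \(w\cdot p\), and one of maximum weight can be found in polynomial time~\cite[Chapter~26]{Schrijver}.
\end{proof}

\subsection{Disjoint paths between nested separators}
Theorem~\ref{thm:main} gives a multicommodity form of Menger's theorem for undirected graphs, in which no supports need to be specified.

\begin{corollary}
Let \(G\) be a graph, \(T\) a tree, and \(P_t\subseteq V(G)\) for \(t\in V(T)\). Suppose that \(P_t\) meets every path from \(P_s\) to \(P_{s'}\) whenever \(t\) lies between \(s\) and \(s'\) in \(T\). Then the following are equivalent for \(q:E(T)\to\Z_{\ge0}\).
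\begin{enumerate}
\item[(i)] There is a family of pairwise disjoint paths that consists of \(q_e\) many \(P_t\)--\(P_u\) paths for each edge \(e=tu\).
\item[(ii)] For every \(F\subseteq E(T)\), at least \(q(F)\) vertices are needed to meet all \(P_t\)--\(P_u\) paths with \(tu\in F\).
\end{enumerate}
\end{corollary}

\begin{proof}
Applied to one-vertex paths, the hypothesis shows that the nodes whose sets contain a given vertex form a subtree. For \(e=tu\), let \(I_e\) be the set of inner vertices of \(P_t\)--\(P_u\) paths.

No \(w\in I_e\) lies in a set \(P_s\). Indeed, if \(s\) were on the side of \(t\), say, then the part of the path from \(w\) to \(P_u\) would avoid \(P_t\).

Suppose next that \(w\in I_e\cap I_{e'}\), where \(e=tu\) and \(e'=t'u'\) are distinct and \(t,u,t',u'\) appear in this order in \(T\). Joining the two paths at \(w\) gives a walk from \(P_t\setminus P_u\) to \(P_{u'}\setminus P_{t'}\) whose inner vertices lie in no set \(P_s\). Its last vertex is not in \(P_u\), by the subtree property. So the walk avoids \(P_u\), a contradiction.

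Thus the graphs \(G[P_t\cup P_u\cup I_e]\), with each edge directed both ways, define a tree-structured path system. Apply Theorem~\ref{thm:main} with the free matroid.
\end{proof}

\end{document}
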